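\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mW}{\mathcal{W}}

\title{The order of $\nu$-critical hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A hypergraph is $\nu$-critical if shrinking any edge increases its matching number. By a theorem of Gallai, a $\nu$-critical graph with matching number $\nu$ has at most $3\nu$ vertices. A problem attributed to Lov\'asz (1975) asks whether a bound linear in $\nu$ holds for every fixed rank $r$. We show that the answer is negative for every $r\ge 3$, even for $r$-uniform hypergraphs. More precisely, we determine the maximum number of vertices of a $\nu$-critical hypergraph of rank at most $r$ up to an absolute constant factor, for all $r\ge3$ and $\nu\ge1$: it is $\Theta\big(\binom{r\nu+r}{r-1}\big)$. This improves Tuza's upper bound from 1985 by a factor of order $\nu$. One of the constructions draws on the method of own subsets and packings that Huang, Shangguan, Zhang and Zhao used for focal-free hypergraphs.
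\end{abstract}

\section{Introduction}

Many problems on matchings and covers reduce to the study of critical hypergraphs, and the usefulness of the reduction depends on how large a critical hypergraph can be (see, e.g., \cite{Furedi,TuzaSurvey1,TuzaSurvey2}). This paper determines the order of magnitude of the largest hypergraphs that are critical with respect to the matching number.

We first fix the terminology. Let $[n]=\{1,\ldots,n\}$, and let $\binom{X}{k}$ be the family of $k$-subsets of $X$. A hypergraph $\mH$ is a finite family of nonempty finite sets, called edges. Its vertex set $V(\mH)$ is the union of the edges, and its {\it rank} is the largest size of an edge. A {\it matching} is a family of pairwise disjoint edges, and $\nu(\mH)$ is the largest size of a matching.

\begin{definition}
A hypergraph is {\it $\nu$-critical}, or simply {\it critical}, if replacing any edge by a nonempty proper subset of it increases the matching number. Let $v(r,\nu)$ be the maximum of $|V(\mH)|$ over all critical hypergraphs $\mH$ of rank at most $r$ with $\nu(\mH)=\nu$.
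\end{definition}

\noindent Every hypergraph can be shrunk to a critical one with the same matching number. Hence every hypergraph of rank $r$ and matching number $\nu$ has a set $K$ of at most $v(r,\nu)$ vertices such that, among any $\nu+1$ edges, some two meet inside $K$.

A theorem of Gallai \cite{Gallai} gives $v(2,\nu)=3\nu$. Lov\'asz \cite{Lovasz} proved that $v(r,\nu)$ is always finite, and Tuza \cite{Tuza} improved his estimate to
\begin{equation}\label{eq:tuza}
v(r,\nu)<\binom{r\nu+r}{r}.
\end{equation}
For $\nu=1$ this has the right order of magnitude, by a construction of Erd\H{o}s and Lov\'asz \cite{EL}. For each partition of a $(2r-2)$-set into two halves, they add one new vertex to both halves. Taking $\nu$ disjoint copies gives
\begin{equation}\label{eq:cheap}
v(r,\nu)\ge\frac{\nu}{2}\binom{2r-2}{r-1}.
\end{equation}

The two bounds are far apart when $\nu\ge2$. For fixed $\nu$ their ratio is exponential in $r$, and for fixed $r$ they are of order $\nu^r$ and $\nu$. The following problem, attributed to Lov\'asz \cite{Lovasz}, asks whether hypergraphs behave like graphs in this respect; see \cite{Furedi,Tuza,TuzaSurvey1,TuzaSurvey2} for background.

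\begin{problem}\label{prob}
Is there, for every $r$, a constant $c(r)$ such that $v(r,\nu)\le c(r)\,\nu$ for all $\nu$?
\end{problem}

To our knowledge, no superlinear lower bound was known for any $r$. Our main result determines $v(r,\nu)$ up to a factor that depends on neither parameter.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all $r\ge3$ and $\nu\ge1$,
\[
c\binom{r\nu+r}{r-1}\le v(r,\nu)\le 3\binom{r\nu+r}{r-1}.
\]
\end{theorem}

\noindent For fixed $r\ge3$ this gives $v(r,\nu)=\Theta(\nu^{r-1})$, so the answer to Problem~\ref{prob} is negative for every $r\ge 3$. For fixed $\nu$ it gives
\[
\lim_{r\to\infty}v(r,\nu)^{1/r}=\frac{(\nu+1)^{\nu+1}}{\nu^\nu},
\]
whereas \eqref{eq:cheap} gives only the lower bound $4$. Since $\binom{r\nu+r}{r}=\frac{r\nu+1}{r}\binom{r\nu+r}{r-1}$, the bound \eqref{eq:tuza} exceeds the truth by a factor of order exactly $\nu$.

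A critical hypergraph may have edges of different sizes. Our second result is an explicit construction showing that the exponent $r-1$ is also attained by uniform hypergraphs.

\begin{proposition}\label{prop:uniform}
Let $r\ge3$, $n,m\ge1$ and $\nu=(r-1)n+m$. There is an $r$-uniform critical hypergraph with matching number $\nu$ and more than $(r-2)n\binom{m+r-2}{r-2}$ vertices. In particular, for fixed $r$, the largest $r$-uniform critical hypergraphs with matching number $\nu$ have $\Theta(\nu^{r-1})$ vertices as $\nu\to\infty$.
\end{proposition}

Our construction for $\nu\le r$ draws on the scheme by which Huang, Shangguan, Zhang and Zhao \cite{HSZZ} found the asymptotic size of the largest focal-free hypergraphs; it has its roots in the study of cover-free families \cite{EFF,FF}. They show that if a member has too few own subsets, then a forbidden configuration can be assembled from pairwise disjoint pieces. Counting own subsets gives the upper bound. The lower bound comes from packing copies of a small configuration so that the relevant subsets are never shared.

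Our setting is analogous, with vertices in place of members, and the forbidden configuration is a matching of size $\nu+1$. For the upper bound, we show that certain vertices $x$ must each have a set $E\setminus\{x\}$ of their own, where $E$ is an edge through $x$. Hall's theorem plays the part that the Erd\H{o}s matching problem plays in \cite{HSZZ}. As there is no fixed ground set, we count the own sets by set-pair inequalities. For the lower bound, we pack many partial copies of the Erd\H{o}s--Lov\'asz configuration into one set of about $r\nu$ vertices. The new difficulty is that an arbitrary packing will not do: its blocks must be exactly the sets left uncovered by the maximum matchings of an auxiliary hypergraph of small rank. We achieve this by a random choice when $\nu\le r$, and we use an involution instead when $\nu\ge r$.

\paragraph{Outline of the paper.} Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, with the upper bound in Section~\ref{sec:upper} and the lower bound in Sections~\ref{sec:small} and~\ref{sec:large}. Proposition~\ref{prop:uniform} is proved in Section~\ref{sec:uniform}, which can be read directly after Observation~\ref{obs}. Section~\ref{sec:conclusion} lists some open questions.

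\paragraph{Related work.} The case $\nu=1$ is close to the Erd\H{o}s--Lov\'asz problem on the number of points of a maximal intersecting family. That problem was studied in \cite{EL,Majumder,NP,Tuza} and was recently solved asymptotically by Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS}. For hypergraphs that are critical with respect to the covering number $\tau$, Gy\'arf\'as, Lehel and Tuza \cite{GLT} proved that the maximum order is $\Theta(\tau^{r-1})$ for fixed $r$; see also \cite{KL}. The exchange of vertices in the proof of Lemma~\ref{lem:count} comes from that line of work.

Similar questions arise in parameterized complexity. Abu-Khzam \cite{AK} reduced the problem of finding $k$ disjoint $r$-sets to instances with $O_r(k^{r-1})$ vertices. We borrow his decomposition of the vertex set and his use of Hall's theorem; what our upper bound adds is the correct dependence on $r$. The vertex $z$ in our explicit constructions acts like the selector gadgets in kernelization lower bounds, such as those of Dell and Marx \cite{DM}.

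\section{Critical hypergraphs of bounded rank}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. A {\it near-matching} with {\it center} $x$ is a family of edges such that $x$ lies in exactly two of them and every other vertex lies in at most one. The first part of the following observation is used for the upper bound, and the second part for the lower bound.

\begin{observation}\label{obs}
Let $\mH$ be a hypergraph of rank at most $r$.
\begin{itemize}
\item[{\rm (i)}] $\mH$ is critical if and only if, whenever $x\in E\in\mH$, there is a maximum matching whose union meets $E$ exactly in $x$.
\item[{\rm (ii)}] If $\nu(\mH)\le\nu$, then at most $v(r,\nu)$ vertices are centers of near-matchings of size $\nu+1$.
\end{itemize}
\end{observation}

\begin{proof}
(i) The union of a maximum matching meets every edge, so the condition always holds when $|E|=1$. For $\emptyset\ne E'\subsetneq E$, replacing $E$ by $E'$ increases the matching number if and only if some maximum matching avoids $E'$. It is enough to require this for the sets $E'=E\setminus\{x\}$.

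(ii) We may assume that there is such a near-matching, so that $\nu(\mH)=\nu$. Shrink edges for as long as the matching number stays equal to $\nu$. This ends with a critical hypergraph $\mH'$ such that every edge of $\mH$ contains an edge of $\mH'$. If the center of a near-matching of size $\nu+1$ were not in $V(\mH')$, we would get $\nu+1$ pairwise disjoint edges of $\mH'$.
\end{proof}

\subsection{The upper bound of $v(r,\nu)$}\label{sec:upper}

This subsection is devoted to the following bound.

\begin{theorem}\label{thm:upper}
For all $r\ge2$ and $\nu\ge1$, we have $v(r,\nu)\le3\binom{r\nu+r}{r-1}$.
\end{theorem}

An {\it $(a,b)$-system} is a family of pairs of sets $(A_i,B_i)$ with $|A_i|\le a$ and $|B_i|\le b$, such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. We need two classical results.

\begin{lemma}\label{lem:setpairs}
Let $a,b\ge 1$ and consider an $(a,b)$-system.
\begin{itemize}
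\item[{\rm (i)}] {\rm (Bollob\'as \cite{Bollobas})} It has at most $\binom{a+b}{a}$ pairs.
\item[{\rm (ii)}] {\rm (Tuza \cite{Tuza}; see also \cite[Theorem 1.3]{NP})} If $a\le b$, then $\big|\bigcup_i(A_i\cup B_i)\big|<\binom{a+b+1}{a+1}$.
\end{itemize}
\end{lemma}

If $x\in E\in\mH$, we call $E\setminus\{x\}$ a {\it head} of $x$. In the next two lemmas, $\mH$ is a critical hypergraph with matching number $\nu$ whose edges have between $2$ and $r$ vertices. The first lemma provides vertices with heads of their own.

\begin{lemma}\label{lem:own}
Let $I\subseteq V(\mH)$ meet every edge in at most one vertex. Then one can choose a head $P_x$ of each $x\in I$ so that the sets $P_x$ are pairwise distinct.
\end{lemma}

\begin{proof}
For $X\subseteq I$, let $\Gamma(X)$ be the family of all heads of vertices of $X$. If the lemma fails, then by Hall's theorem there is a minimal $X\subseteq I$ with $|\Gamma(X)|<|X|$. Fix $x\in X$. By minimality, the vertices of $X\setminus\{x\}$ can be given distinct heads, and these exhaust $\Gamma(X)$. Thus there is a bijection $\varphi:\Gamma(X)\to X\setminus\{x\}$ such that $P\cup\{\varphi(P)\}\in\mH$ for every $P\in\Gamma(X)$.

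Take an edge $E\ni x$ and, by Observation~\ref{obs} (i), a maximum matching $\mM$ whose union meets $E$ exactly in $x$. Delete the vertices of $X$ from $E$ and from the edges of $\mM$. Each edge loses at most one vertex, so we obtain $\nu+1$ pairwise disjoint nonempty sets. Those that lost a vertex are distinct members of $\Gamma(X)$. Adding $\varphi(P)$ to each such set $P$ produces a matching of size $\nu+1$ in $\mH$, which is impossible.
\end{proof}

The second lemma counts own heads, and the vertices in them.

\begin{lemma}\label{lem:count}
Let $E_1,\ldots,E_\ell$ be edges and $x_1,\ldots,x_\ell$ vertices such that $x_i\in E_j$ if and only if $i=j$. Suppose that the heads $P_i=E_i\setminus\{x_i\}$ are pairwise distinct. Then both $\ell$ and $|P_1\cup\cdots\cup P_\ell|$ are at most $\binom{r\nu+r}{r-1}$.
\end{lemma}

\begin{proof}
Fix $a\in[r-1]$ and let $L_a=\{i:|P_i|=a\}$. For $i\in L_a$, let $N_i$ be the union of a maximum matching with $N_i\cap E_i=\{x_i\}$. Then $|N_i|\le r\nu$, and $N_i$ meets every edge. Form $Y_i$ from $N_i$ by deleting $x_i$ and replacing each $x_j\in N_i$ with $j\in L_a\setminus\{i\}$ by a vertex of $P_j\setminus P_i$. Such a vertex exists because $P_i$ and $P_j$ are distinct sets of the same size.

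We have $|Y_i|\le r\nu-1$ and $Y_i\cap P_i=\emptyset$. Let $j\in L_a\setminus\{i\}$. If $x_j\in N_i$, then $Y_i$ meets $P_j$ by construction. Otherwise $N_i$ contains a vertex of $P_j$. This vertex is none of $x_1,\ldots,x_\ell$, so it remains in $Y_i$. Hence the pairs $(P_i,Y_i)$, $i\in L_a$, form an $(a,r\nu-1)$-system, and Lemma~\ref{lem:setpairs} (i) gives
\begin{equation}\label{eq:La}
|L_a|\le\binom{r\nu-1+a}{a}\le\binom{r\nu+a}{a}.
\end{equation}

We claim that also
\begin{equation}\label{eq:Ua}
\Big|\bigcup\nolimits_{i\in L_a}P_i\Big|\le\binom{r\nu+a}{a}.
\end{equation}
For $a=1$ this is \eqref{eq:La}. For $a\ge2$ we use an argument of Tuza \cite{Tuza}. For $i\in L_a$ and $y\in P_i$, the set $Y_i\cup\{y\}$ has size at most $r\nu$, meets every $P_j$ with $j\in L_a$, and meets $P_i$ exactly in $y$. Choose a minimal family $\mathcal Z$ of these sets such that for all $i\in L_a$ and $y\in P_i$, some $Z\in\mathcal Z$ satisfies $Z\cap P_i=\{y\}$. By minimality, each $Z\in\mathcal Z$ is the only such member for some pair $(i,y)$. The set $A_Z=P_i\setminus\{y\}$ is then disjoint from $Z$ and meets all other members of $\mathcal Z$. So the pairs $(A_Z,Z)$ form an $(a-1,r\nu)$-system. Since $\mathcal Z$ covers every $P_i$ with $i\in L_a$, Lemma~\ref{lem:setpairs} (ii) gives \eqref{eq:Ua}.

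The lemma follows by summing \eqref{eq:La} and \eqref{eq:Ua} over $a$, because $\sum_{a=0}^{r-1}\binom{r\nu+a}{a}=\binom{r\nu+r}{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mH$ be critical, with rank at most $r$ and matching number $\nu$. By Observation~\ref{obs} (i), no edge contains another one. So a one-element edge meets no other edge. Deleting it preserves criticality and lowers both $|V(\mH)|$ and $\nu$ by one. As the claimed bound is a strictly increasing integer function of $\nu$, we may assume that all edges have at least two vertices.

Call two edges $E,F$ {\it twins} if $|E\setminus F|=|F\setminus E|=1$. Let $\mW\subseteq\mH$ be a maximal subfamily without twins, and let $I=V(\mH)\setminus V(\mW)$. An edge that meets $I$ has a twin in $\mW$, so it has exactly one vertex in $I$. Choose heads $P_x$, $x\in I$, by Lemma~\ref{lem:own}. Applying Lemma~\ref{lem:count} to the edges $P_x\cup\{x\}$ gives
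\[
|I|\le\binom{r\nu+r}{r-1}.
\]

Next, let $\{E_1,\ldots,E_\ell\}$ be a minimal subfamily of $\mW$ with union $V(\mW)$. Each $E_i$ has a vertex $x_i$ that lies in no other $E_j$. The heads $P_i=E_i\setminus\{x_i\}$ are distinct because $\mW$ has no twins. By Lemma~\ref{lem:count} again,
\[
|V(\mW)|=\ell+|P_1\cup\cdots\cup P_\ell|\le2\binom{r\nu+r}{r-1}.
\]
Adding the two estimates proves the theorem.
\end{proof}

\subsection{The lower bound of $v(r,\nu)$ for $\nu\le r$}\label{sec:small}

Here we prove the lower bound when the rank is the larger parameter.

\begin{theorem}\label{thm:small}
For $r\ge70$ and $1\le\nu\le r$, we have $v(r,\nu)\ge\frac1{256}\binom{r\nu+r}{r-1}$.
\end{theorem}

Throughout this subsection, let $t=r-1$, $g=r-2$ and $\ell=\nu-1$, and let $T$ be a set of size $\ell g+2t=g\nu+r$.

\begin{definition}
Let $\mR\subseteq\binom{T}{g}$. A {\it block} is a $2t$-set obtained from $T$ by removing $\ell$ pairwise disjoint members of $\mR$. An {\it own subset} of a block is a subset that lies in no other block. An {\it own partition} is an unordered partition $\{P,Q\}$ of a block into two own $t$-subsets.
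\end{definition}

We place the Erd\H{o}s--Lov\'asz configuration on every block, keeping only the own partitions.

\begin{lemma}\label{lem:packing}
For every $\mR\subseteq\binom Tg$, the number of own partitions is at most $v(r,\nu)$.
\end{lemma}

\begin{proof}
Take a set $Y$ of $\ell$ new vertices, and a further new vertex $x_\pi$ for each own partition $\pi$. Let $\mH$ consist of the edges
\[
R\cup\{y\}\quad(R\in\mR,\ y\in Y)\qquad\text{and}\qquad P\cup\{x_\pi\}\quad(\pi\text{ an own partition},\ P\in\pi).
\]
Its rank is at most $r$. Suppose that it has a matching of size $\nu+1=\ell+2$, with $j$ edges of the second kind. Since $|Y|=\ell$, we have $j\ge2$. The matching covers $(\ell+2)g+j$ vertices of $T$, and $|T|=(\ell+2)g+2$, so $j=2$. Thus the two edges $P\cup\{x_\pi\}$ and $Q\cup\{x_\sigma\}$ of the second kind are such that $P\cup Q$ is a block. Each of $P$ and $Q$ lies in only one block, so $\pi=\{P,Q\}=\sigma$. The two edges therefore meet, a contradiction. Hence $\nu(\mH)\le\nu$.

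Given an own partition $\pi$, take the $\ell$ members of $\mR$ that define its block, and extend them by distinct vertices of $Y$. Together with the two edges through $x_\pi$, they form a near-matching of size $\nu+1$ with center $x_\pi$. Now apply Observation~\ref{obs} (ii).
\end{proof}

It remains to find a family $\mR$ for which a positive proportion of the $t$-subsets of $T$ belong to own partitions. Let
\[
a_j=\frac{(jg+t)!}{(g!)^j\,t!\,j!}
\]
be the number of families of $j$ pairwise disjoint $g$-subsets of a $(jg+t)$-set. The following estimate is the only calculation needed.

\begin{lemma}\label{lem:convex}
Let $r\ge70$ and $1\le\ell\le r$, and define $p\in(0,1)$ by $a_\ell p^\ell=1/8$. Then
\[
\sum_{j=1}^{\ell}\binom{\ell}{j}a_jp^j\le\frac14.
\]
\end{lemma}

\begin{proof}
The term $j=\ell$ equals $1/8$, so we may assume that $\ell\ge2$. We have $a_0=1$ and $a_i/a_{i-1}=\frac1i\binom{ig+t}{g}$. Since $t\le2g$, for $1\le i\le\ell-1$ we get
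\[
\ln\frac{a_{i+1}a_{i-1}}{a_i^2}\ge g\ln\Big(1+\frac{g}{ig+t}\Big)-\ln\frac{i+1}{i}\ge\frac{g}{i+3}-\frac1i\ge\frac{g-4}{i+3}\ge\frac{r-6}{2\ell}=:\gamma.
\]
So the sequence $\ln a_j+\gamma j(\ell-j)/2$, $0\le j\le\ell$, is convex, and its $j$th term is at most $\frac j\ell\ln a_\ell$. Write $i=\min\{j,\ell-j\}$. Then $j(\ell-j)\ge i\ell/2$, and hence
\[
\binom\ell ja_jp^j\le\ell^{\,i}a_ja_\ell^{-j/\ell}\le\ell^{\,i}e^{-\gamma j(\ell-j)/2}\le q^i,\qquad\text{where } q=re^{-(r-6)/8}.
\]
For $r\ge70$ we have $q\le70e^{-8}<1/17$. The terms with $1\le j\le\ell-1$ therefore add up to at most $2q/(1-q)\le1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We show that some $\mR$ has at least $\frac1{32}\binom{|T|}{t}$ own partitions. If $\ell=0$, then $T$ is the only block and this is clear. Let $\ell\ge1$, and put each $g$-subset of $T$ into $\mR$ independently with the probability $p$ of Lemma~\ref{lem:convex}.

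Consider a pair $(P,\mM)$, where $P\in\binom Tt$ and $\mM$ is a family of $\ell$ pairwise disjoint $g$-subsets of $T\setminus P$. Let $Q$ be the set of the remaining $t$ vertices. Call the pair {\it good} if $\mM\subseteq\mR$ and no other family of $\ell$ pairwise disjoint members of $\mR$ avoids $P$ or avoids $Q$. In this case $\{P,Q\}$ is an own partition. Each $P$ occurs in at most one good pair, so each own partition arises from at most two good pairs.

Fix $(P,\mM)$ and condition on the event $\mM\subseteq\mR$. Consider the families $\mM'$ of $\ell$ pairwise disjoint $g$-subsets of $T\setminus P$ with $|\mM'\setminus\mM|=j$. Once $\mM'\cap\mM$ is chosen, the other $j$ members lie in a fixed set of size $jg+t$. So there are at most $\binom\ell ja_j$ such families, and each is contained in $\mR$ with conditional probability $p^j$. By Lemma~\ref{lem:convex}, the conditional probability that some such $\mM'\ne\mM$ is contained in $\mR$ is at most $1/4$. The same holds with $Q$ in place of $P$. Thus $(P,\mM)$ is good with probability at least $p^\ell/2$, and the expected number of good pairs is at least
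\[
\binom{|T|}{t}a_\ell\cdot\frac{p^\ell}{2}=\frac1{16}\binom{|T|}{t}.
\]
This gives the required $\mR$. Finally,
\[
\binom{r\nu+r}{r-1}\Big/\binom{|T|}{t}=\prod_{j=2}^{r}\frac{r\nu+j}{g\nu+j}\le\Big(1+\frac2g\Big)^{g+1}\le e^{2+2/g}<8,
\]
and the theorem follows from Lemma~\ref{lem:packing}.
\end{proof}

\subsection{The lower bound of $v(r,\nu)$ for $\nu\ge r$}\label{sec:large}

The estimate in Lemma~\ref{lem:convex} is not available when $r$ is fixed and $\nu$ is large. In this range we use an explicit construction, in which an involution determines each half of a block from the other half.

\begin{theorem}\label{thm:large}
For $\nu\ge r\ge3$, we have $v(r,\nu)\ge e^{-13}\binom{r\nu+r}{r-1}$.
\end{theorem}

\begin{proof}
Let $h$ be the even number in $\{r-4,r-3\}$. Write $\nu=2n+m$ with integers $n\ge1$ and $m\ge0$ to be chosen later. Take pairwise disjoint sets $S$, $Y$, $\{z\}$, $\{c_s:s\in S\}$ and $T$, where $|S|=2n$, $|Y|=m$ and
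\begin{equation}\label{eq:T}
|T|=(2n-2)h+m(h+2)+2(r-2).
\end{equation}
On each of $S$ and $T$, fix an involution $u\mapsto u'$ without fixed points. Call $U\subseteq T$ {\it symmetric} if $U'=U$. Let $\mathcal P$ be the family of all $P\in\binom{T}{r-2}$ with $P\cap P'=\emptyset$. For $s\in S$ and $P\in\mathcal P$, take a new vertex $x_{s,P}$, where $x_{s,P}=x_{s',P'}$ and there are no other identifications. Let $\mH$ consist of the following edges:
\begin{itemize}
\item[(a)] $\{s,c_s\}\cup U$, where $s\in S$ and $U$ is a symmetric $h$-set;
\item[(b)] $\{z,c_s,c_{s'}\}$, where $s\in S$;
\item[(c)] $\{y\}\cup U$, where $y\in Y$ and $U$ is a symmetric $(h+2)$-set;
\item[(d)] $\{s,x_{s,P}\}\cup P$, where $s\in S$ and $P\in\mathcal P$.
\end{itemize}
All edges have size at most $r$, and each contains exactly one vertex of the $(\nu+1)$-set $S\cup Y\cup\{z\}$.

Suppose that $\mH$ has a matching of size $\nu+1$. It covers $S\cup Y\cup\{z\}$. Let $\{z,c_s,c_{s'}\}$ be its edge through $z$. Then its edges through $s$ and $s'$ are of type (d), say $\{s,x_{s,P}\}\cup P$ and $\{s',x_{s',Q}\}\cup Q$. Each of its $m$ edges through $Y$ covers $h+2$ vertices of $T$. Since $r-2>h$, equation \eqref{eq:T} forces the remaining $2n-2$ edges to be of type (a), and all of $T$ is covered. Hence $P\cup Q$ is the complement of a union of symmetric sets, and so it is symmetric. As $P\cap P'=\emptyset$, we get $Q=P'$. But then $x_{s',Q}=x_{s,P}$, a contradiction. Thus $\nu(\mH)\le\nu$.

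Now fix $s\in S$ and $P\in\mathcal P$. By \eqref{eq:T}, the set $T\setminus(P\cup P')$ splits into $2n-2$ symmetric $h$-sets and $m$ symmetric $(h+2)$-sets. Use these to cover $S\setminus\{s,s'\}$ and $Y$ by edges of types (a) and (c). Adding $\{z,c_s,c_{s'}\}$ and the two edges through $x_{s,P}$ gives a near-matching of size $\nu+1$ with center $x_{s,P}$.

Put $D=(\nu-2)h+2m$, so that $|T|=D+2(r-2)$. By Observation~\ref{obs} (ii),
\[
v(r,\nu)\ge n|\mathcal P|=\frac{n}{(r-2)!}\prod_{i=0}^{r-3}(|T|-2i)\ge\frac{nD^{r-2}}{(r-2)!}.
\]
Since $\binom{r\nu+r}{r-1}\le(r(\nu+1))^{r-1}/(r-1)!$, it follows that
\begin{equation}\label{eq:ratio}
v(r,\nu)\Big/\binom{r\nu+r}{r-1}\ge\frac{n}{\nu+1}\cdot\frac{r-1}{r}\cdot\Big(\frac{D}{r(\nu+1)}\Big)^{r-2}.
\end{equation}

If $r\in\{3,4\}$, take $n=\lfloor\nu/3\rfloor$. Then $n\ge(\nu+1)/6$ and $D=2m\ge(\nu+1)/2$, so the right side of \eqref{eq:ratio} is at least $\frac16\cdot\frac23\cdot\frac1{64}>e^{-13}$.

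If $r\ge5$, take $n=\lfloor\nu/2\rfloor$. The product of the first two factors in \eqref{eq:ratio} is at least $\frac13\cdot\frac45>e^{-2}$. Using $D\ge(\nu-2)h$, $h\ge2$, $r\le h+4$ and $\nu\ge r$, we obtain
\[
\Big(\frac{r(\nu+1)}{D}\Big)^{r-2}\le\Big(1+\frac4h\Big)^{h+2}\Big(1+\frac3{\nu-2}\Big)^{\nu-2}\le e^{8}\cdot e^3.
\]
So the right side of \eqref{eq:ratio} is again at least $e^{-13}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. Theorems~\ref{thm:small} and~\ref{thm:large} give the lower bound unless $\nu<r<70$. There are finitely many such pairs, and $v(r,\nu)\ge1$ for each of them, so it suffices to decrease $c$.
\end{proof}

\section{Uniform critical hypergraphs}\label{sec:uniform}

The shrinking in Observation~\ref{obs} (ii) gives no control over the sizes of the final edges. In this section we modify the construction of Section~\ref{sec:large} so that it is uniform and needs no shrinking. The price is a worse dependence on $r$.

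\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $\mathcal J=\binom{[m+r-2]}{r-2}$. Take the following pairwise disjoint sets:
\begin{itemize}
\item $(r-1)$-sets $S_1,\ldots,S_n$, with union $S$, and an $(r-1)$-set $C_s$ for each $s\in S$;
\item a singleton $\{z\}$, an $m$-set $Y$, and $(r-1)$-sets $G_1,\ldots,G_{m+r-2}$;
\item an $(r-2)$-set $X_{i,J}$ for each $i\in[n]$ and $J\in\mathcal J$.
\end{itemize}
Let $\mH$ be the $r$-uniform hypergraph whose edges are all sets of the following types:
\begin{itemize}
\item[(a)] $\{s\}\cup C_s$, where $s\in S$;
\item[(b)] for an index $i\in[n]$, the vertex $z$ and one vertex from each $C_s$ with $s\in S_i$;
\item[(c)] $\{y\}\cup G_j$, where $y\in Y$ and $j\in[m+r-2]$;
\item[(d)] for an index $(i,J)\in[n]\times\mathcal J$, one vertex of $S_i$, one vertex of $X_{i,J}$, and one vertex from each $G_j$ with $j\in J$.
\end{itemize}
The sets $X_{i,J}$ alone contain $(r-2)n\binom{m+r-2}{r-2}$ vertices.

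Every edge contains exactly one vertex of the $(\nu+1)$-set $S\cup Y\cup\{z\}$, so a matching of size $\nu+1$ would cover this set. Let $i$ be the index of its edge of type (b). Its edges of type (c) cover all $G_j$ except those with $j\in J$, for some $J\in\mathcal J$. The $r-1$ vertices of $S_i$ must then be covered by disjoint edges of type (d) and index $(i,J)$. This is impossible because $|X_{i,J}|=r-2$. Hence $\nu(\mH)\le\nu$.

We claim that whenever $u\in E\in\mH$, the edge $E$ belongs to a near-matching of size $\nu+1$ with center $u$. Removing $E$ from it leaves a matching of size $\nu$ whose union meets $E$ exactly in $u$. So the claim implies that $\nu(\mH)=\nu$ and, by Observation~\ref{obs} (i), that $\mH$ is critical.

First, for $J\in\mathcal J$, take all edges of type (a) and $m$ disjoint edges of type (c) covering the sets $G_j$ with $j\notin J$. This is a matching of size $\nu$. Adding any edge of type (d) and index $(i,J)$ gives a near-matching whose center is the vertex of that edge in $S_i$. Adding instead $\{y\}\cup G_j$ with $j\in J$ gives a near-matching with center $y$. This proves the claim for $u\in S\cup Y$.

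Next, for $s\in S_i$ and $J\in\mathcal J$, take a matching $\mM$ consisting of one edge $B$ of type (b) and index $i$, the edges of type (a) through $S\setminus S_i$, $m$ edges of type (c) covering the sets $G_j$ with $j\notin J$, and $r-2$ edges of type (d) and index $(i,J)$ covering $S_i\setminus\{s\}$. Then $|\mM|=\nu$. The matching $\mM$ covers $X_{i,J}$, misses $s$, and misses exactly one vertex $w_j$ of each $G_j$ with $j\in J$. We are free to prescribe the edge $B$, the vertices $w_j$, and the assignment of the sets $G_j$, $j\notin J$, to the vertices of $Y$. Each of the following edges extends $\mM$ to a near-matching.
\begin{itemize}
\item The edge $\{s\}\cup C_s$. The center is the vertex of $B\cap C_s$. This settles $u\in C_s$, for $E$ of type (a) or (b).
\item A second edge of type (b) and index $i$ that meets $B$ only in $z$. It exists because $r-1\ge2$. This settles $u=z$.
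\item The edge $\{s,x\}\cup\{w_j:j\in J\}$, where $x\in X_{i,J}$. The center is $x$. This settles $u\in X_{i,J}$.
\item The edge $\{s,x,u\}\cup\{w_j:j\in J\setminus\{k\}\}$, where $k\in J$, $u\in G_l$ with $l\notin J$, and $x\in X_{i,J^*}$ with $J^*=(J\setminus\{k\})\cup\{l\}$. The center is $u$. Since $m\ge1$, every pair $(J^*,l)$ with $l\in J^*\in\mathcal J$ arises in this way. This settles $u\in G_l$, for $E$ of type (c) or (d).
\end{itemize}
The claim follows. For the last assertion of the proposition, let $\nu\ge r$ and take $n=\lfloor\nu/r\rfloor$, so that $m\ge\nu/r$. This gives $\Omega(\nu^{r-1})$ vertices, and the upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have determined $v(r,\nu)$ up to an absolute constant factor, and have answered Problem~\ref{prob} in the negative for every $r\ge3$. We did not optimize the constants, and our arguments do not give an asymptotic formula. The following questions remain.

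\begin{itemize}
\item For fixed $r\ge3$, does $v(r,\nu)/\nu^{r-1}$ converge as $\nu\to\infty$, and if so, to what? We do not know the answer even for $r=3$.

\item For fixed $\nu\ge2$, does $v(r,\nu)/\binom{r\nu+r}{r-1}$ converge as $r\to\infty$? By Lemma~\ref{lem:packing}, the case $\nu=2$ is related to the density of packings of $(2r-2)$-sets in a $(3r-4)$-set in which no $(r-1)$-set is covered twice.

\item Does the lower bound in Theorem~\ref{thm:main} hold for $r$-uniform critical hypergraphs with a constant independent of $r$?
\end{itemize}

\end{document}
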